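# A short proof that color degree n/2 forces rainbow connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow and Yuan proved that in every sufficiently large edge-colored graph of order $n$ with minimum color degree at least $n/2$, any two vertices are joined by a rainbow path of length at most nine. Their proof uses the regularity lemma and a stability analysis. We give a short, self-contained counting proof, which yields length at most eight for all $n\ge 2000$. A six-vertex example shows that some assumption on $n$ is necessary.

## 1. Introduction

Let $G$ be a finite simple graph with an edge-coloring $c$, not necessarily proper. A vertex *sees* a color if it is incident with an edge of that color. The *minimum color degree* $\delta^c(G)$ is the least number of colors seen by a vertex. A path is *rainbow* if its edges have distinct colors, and its *length* is its number of edges.

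**Previous results.** Let $G$ have $n$ vertices. Fujita and Magnant [4] proved that if $\delta^c(G)\ge n/2$, then any two vertices are joined by a properly colored path. They also showed that $(n-1)/2$ does not suffice. Cheng, Kano and Wang [1] obtained a properly colored spanning tree when $\delta^c(G)\ge n/2$.

Czygrinow and Yuan [3, Theorem 1.3] proved that, for sufficiently large $n$, the same condition gives a rainbow path of length at most nine between any two vertices. To my knowledge, theirs is the only previous proof. It regularizes a graph and an oriented graph simultaneously, analyzes the reduced graphs, and then treats two extremal configurations separately.

**What is new.** The main contribution is an elementary proof of their theorem, in a slightly stronger form.

> **Theorem.** Let $G$ be an edge-colored graph on $n\ge 2000$ vertices with $\delta^c(G)\ge n/2$. Then any two distinct vertices of $G$ are joined by a rainbow path of length at most eight.

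The proof consists of three short lemmas and a count of the arcs of one digraph. It uses no regularity lemma, no division into extremal and non-extremal cases, and no outside results.

Czygrinow and Yuan expected that the assumption that $n$ is large could be dropped [3, Section 7]. Section 3 gives a counterexample with $n=6$.

**Outline and credit.** Suppose that $x$ and $y$ are not joined by a short rainbow path. We call a vertex *good* if it can be reached robustly from both. Each good vertex then has a *label*, a color that no short rainbow path to it from $x$ or $y$ can avoid. In a digraph with one arc for each remaining color at each vertex, the other vertices have small expected in-degree. Counting arcs shows that all vertices other than $x,y$ are good and that every label occurs at least twice. This leaves too few colors at $x$.

Counting arcs in an auxiliary digraph is standard in color-degree problems; see [2, 3]. Directed 2-cycles are also used in [3]. Our labels play the role of the dominant colors in the second extremal case of [3, Section 5.2]. That case also uses paths avoiding prescribed colors and vertices, and it ends with a similar pairing contradiction. Here the labels are defined without any structural information about $G$, so that one count covers all graphs.

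## 2. Proof of the theorem

Suppose that distinct vertices $x,y$ are joined by no rainbow path of length at most $8$. Put
$$V=V(G)\setminus\{x,y\},\qquad d=\lceil n/2\rceil-1\ge 999 .$$
Then $|V|\le 2d$, and every vertex sees at least $d+1$ colors.

Since $x$ and $y$ are not adjacent, we can choose a set $X\subseteq V$ of $d+1$ vertices joined to $x$ by edges of distinct colors. Choose $Y\subseteq V$ in the same way for $y$. Each of $V\setminus X$ and $V\setminus Y$ has at most $d-1$ vertices, and $X\cap Y\neq\emptyset$.

### 2.1 Good vertices and their labels

For $s\in\{x,y\}$, an *$s$-route* is a rainbow path of positive length that starts at $s$ and has all its other vertices in $V$. A *route* is an $x$-route or a $y$-route.

The *trace* of a route is the set consisting of its inner vertices and its colors. Thus a route of length $j$ has a trace of size $2j-1$. The *body* of a route is its trace with the color of the last edge removed. Our assumption gives:

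$(*)$ *If an $x$-route and a $y$-route end at the same vertex and have total length at most $8$, then their traces intersect.*

Call $w\in V$ *good* if, for each $s\in\{x,y\}$ and each set $F$ of vertices and colors with $|F|\le19$, there is an $s$-route to $w$ of length at most $3$ whose body avoids $F$. Otherwise call $w$ *bad*.

**Lemma 1.** *Each good vertex $w$ can be assigned a color $\varphi(w)$, its label, so that the following hold.*

*(a) Every route to $w$ of length at most $5$ uses $\varphi(w)$.*

*(b) If $w,w'$ are good and $\varphi(w)\ne\varphi(w')$, then every rainbow $w$–$w'$ path of length at most $2$ in $G[V]$ uses $\varphi(w)$ or $\varphi(w')$.*

*Proof.* (a) Take $x$-routes $P,P'$ to $w$, each of length at most $3$, such that the body of $P'$ avoids the colors of $P$. The only color they can share is the last color $\alpha$ of $P'$.

Let $Q$ be any $x$-route to $w$ of length at most $5$. The traces of $P,P',Q$ have at most $5+5+9=19$ elements in total. Hence some $y$-route $R$ to $w$ of length at most $3$ has a body avoiding all three. By $(*)$, the last color of $R$ occurs on each of $P,P',Q$. So this color is $\alpha$, and $Q$ uses $\alpha$.

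By symmetry, some color $\beta$ is used by every $y$-route to $w$ of length at most $5$. Now choose $R$ with its body avoiding $\beta$ and the traces of $P$ and $P'$. Its last color must be both $\beta$ and $\alpha$. Set $\varphi(w)=\alpha=\beta$.

(b) Suppose such a path $W$ uses neither label. Take an $x$-route to $w$ of length at most $3$ whose body avoids both labels and all vertices and colors of $W$. By (a), its last color is $\varphi(w)$. Appending $W$ gives a route to $w'$ of length at most $5$ that does not use $\varphi(w')$, contrary to (a). ∎

### 2.2 The digraph

Each $v\in V$ *reserves* at most one color. A good vertex reserves its label. A bad vertex reserves the color of its edges to $\{x,y\}$, if it has any; by $(*)$, these edges have the same color. In both cases every edge from $v$ to $\{x,y\}$ has the reserved color. For good vertices this follows from Lemma 1(a).

Define a digraph $D$ on $V$ as follows. For each $v\in V$ and each color that $v$ sees but does not reserve, choose an edge $vw$ of that color uniformly at random, and add the arc $v\to w$. An edge may be chosen from both ends, in which case it forms a *2-cycle*. Every outcome $D$ has these properties:

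- Every vertex sends at least $d$ arcs, and their colors are distinct.
- If $u\to v$ and $u\in X$, then $xuv$ is a route. If $u\to v$ and $u\in Y$, then $yuv$ is a route.

**Lemma 2.** *In every outcome, more than $d(d+1)/12$ arcs go from $X$ to $V\setminus X$. The same holds for $Y$.*

*Proof.* Let $A$ be the set of vertices of $X$ that lie in at least six 2-cycles inside $X$. Define $B\subseteq Y$ in the same way.

We claim that no $y$-route $Q$ of length at most $2$ ends at a vertex $v\in A$. Indeed, the 2-cycles at $v$ give six routes $xuv$ with distinct inner vertices, distinct first colors and distinct last colors. The inner vertex of $Q$, if there is one, lies in at most one of their traces. Each color of $Q$ lies in at most two. So one of the six traces misses the trace of $Q$, contrary to $(*)$.

Thus $A\cap Y=\emptyset$, and no arc goes from $Y$ to $A$. Symmetrically, $B\cap X=\emptyset$, and no arc goes from $X$ to $B$. In particular, $A\cap B=\emptyset$.

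Write the number of arcs from $X$ to $V\setminus X$ as $t(d+1)$. The vertices of $X$ send at least $d(d+1)$ arcs, and this is the number of ordered pairs of distinct vertices in $X$. So at most $t(d+1)$ unordered pairs in $X$ fail to form a 2-cycle. Every vertex of $X\setminus A$ lies in at least $d-5$ such pairs, whence
$$|X\setminus A|\le \frac{2t(d+1)}{d-5}\le 3t .$$

All arcs from $Y$ to $V\setminus Y$ end in $V\setminus(Y\cup A)$, a set of size at most $(d-1)-(d+1-3t)<3t$. Hence there are at most $3t(d+1)$ such arcs, and the same calculation gives $|Y\setminus B|\le 9t$.

Finally, a vertex of $X\cap Y$ has at least $d$ out-neighbors, none of them in $A\cup B$. Therefore
$$d\le 2d-(d+1-3t)-(d+1-9t)<12t .$$
This proves the statement for $X$, and the statement for $Y$ is symmetric. ∎

**Lemma 3.** *Every bad vertex has expected in-degree less than $d-3$.*

*Proof.* Let $w$ be bad. By symmetry, we may assume that some set $F$ with $|F|\le19$ meets the body of every $x$-route to $w$ of length at most $3$. Then $w\notin X$, since a route of length one has an empty body.

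Let $p(v)$ be the probability that $v\to w$. Either $p(v)\le 1/2$, or $p(v)=1$ and $vw$ is the only edge of its color at $v$. Put
$$S=\{v\in V\setminus X: p(v)=1\},\qquad r=|V\setminus(X\cup S)| .$$
If $v\in X$ and $p(v)>0$, then $xvw$ is a route, so $F$ contains $v$ or $c(xv)$. This happens for at most $19$ vertices $v\in X$. The expected in-degree of $w$ is therefore at most
$$19+|S|+r/2\le d+18-r/2 ,$$
and it suffices to show that $r>42$.

Fix any outcome, and consider the arcs $u\to v$ with $u\in X$ and $v\in S$. Each gives a path $xuvw$ with $c(xu)\ne c(uv)$ and $c(uv)\ne c(vw)$. So either $c(xu)=c(vw)$, or the path is a route and $F$ contains one of $u$, $v$, $c(xu)$, $c(uv)$. We count the arcs of each kind.

- The equality $c(xu)=c(vw)$ holds for at most one $u$ for each $v$, and so for at most $d+1$ arcs.
- A vertex in $F$ is an end of at most $d+1$ of these arcs.
- A color in $F$ equals $c(xu)$ for at most one $u$, and equals $c(uv)$ for at most one arc from each $u$. So it accounts for at most $2(d+1)$ arcs.

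Hence at most $(1+2\cdot19)(d+1)=39(d+1)$ arcs go from $X$ to $S$, and at most $(39+r)(d+1)$ go from $X$ to $V\setminus X$. Lemma 2 gives $39+r>d/12>83$, so $r>42$. ∎

### 2.3 Counting the arcs

Fix any outcome $D$. For each color $\alpha$ that occurs as a label, let $K_\alpha$ be the set of good vertices with label $\alpha$. Let $L_\alpha$ be the set of vertices in $V\setminus K_\alpha$ that send an arc of color other than $\alpha$ into $K_\alpha$.

**Claim 1.** *All vertices of $L_\alpha$ are bad, and each bad vertex lies in at most three of the sets $L_\alpha$.*

*Proof.* A good vertex sends no arc in the color of its own label, so the first statement follows from Lemma 1(b).

For the second, suppose that $v\to w_i$ for $1\le i\le4$, where the $w_i$ have distinct labels and $c(vw_i)\ne\varphi(w_i)$. For each of the six pairs $\{i,j\}$, the path $w_ivw_j$ is rainbow. By Lemma 1(b), either $c(vw_i)=\varphi(w_j)$ or $c(vw_j)=\varphi(w_i)$. But each of the four colors $c(vw_i)$ equals at most one of the labels, so this holds for at most four pairs, a contradiction. ∎

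**Claim 2.** *The in-degrees of the vertices of $K_\alpha$ sum to at most $d|K_\alpha|+|L_\alpha|$. The inequality is strict if $|K_\alpha|=1$.*

*Proof.* Write $k=|K_\alpha|$, $\ell=|L_\alpha|$ and $b=k+\ell$.

Suppose first that $K_\alpha=\{w\}$. The vertex $w$ has at least $d$ out-neighbors, all joined to it by colors other than $\alpha$. So at most $|V|-1-d\le d-1$ arcs of color $\alpha$ enter $w$. At most $\ell$ other arcs enter $w$, as required.

Now let $k\ge2$. Every $v\in X\cap(K_\alpha\cup L_\alpha)$ satisfies $c(xv)=\alpha$. For $v\in K_\alpha$, this is Lemma 1(a) applied to the route $xv$. For $v\in L_\alpha$, apply it to the route $xvw$, where $v\to w$ is an arc into $K_\alpha$ of color other than $\alpha$. So there is at most one such $v$, and
$$b\le |V\setminus X|+1\le d.$$

A vertex outside $K_\alpha\cup L_\alpha$ sends at most one arc into $K_\alpha$, since any such arc has color $\alpha$. Each vertex of $K_\alpha$ receives at most $b-1$ arcs from $K_\alpha\cup L_\alpha$. So the sum of the in-degrees is at most
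$$(2d-b)+k(b-1)=dk+\ell-(k-2)(d-b)\le dk+\ell . \qquad ∎$$

Let $T$ be the set of bad vertices, and let $\sigma$ be the number of labels that belong to exactly one vertex. Neither depends on the outcome $D$. By the two claims, at most $d|V\setminus T|+3|T|-\sigma$ arcs end at good vertices. Since $D$ has at least $d|V|$ arcs, in every outcome at least
$$(d-3)|T|+\sigma$$
arcs end at bad vertices. Taking expectations and applying Lemma 3, we conclude that $T=\emptyset$ and then that $\sigma=0$.

So every vertex of $V$ has a label, and every label belongs to at least two vertices. There are therefore at most $|V|/2\le d$ labels. But by Lemma 1(a), the $d+1$ vertices $v\in X$ have distinct labels $\varphi(v)=c(xv)$. This contradiction proves the theorem. ∎

## 3. Some assumption on n is necessary

**Proposition.** *There is an edge-colored graph on $6$ vertices with minimum color degree $3$ in which two vertices are joined by no rainbow path.*

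*Proof.* Take vertices $x,y,w$ and $u_i$ for $i\in\mathbb Z_3$. The colors are the elements of $\mathbb Z_3$, and the edges are given by
$$c(xu_i)=c(yu_i)=c(u_iu_{i+1})=i,\qquad c(wu_i)=i+1\qquad(i\in\mathbb Z_3).$$
Each of $x,y,w$ sees all three colors. So does $u_i$, on its edges to $u_{i-1}$, $x$ and $w$.

A rainbow path has at most three edges, so a rainbow $x$–$y$ path would have the form $xu_iy$ or $xu_iu_jy$. The first is monochromatic. In the second, the outer edges have colors $i$ and $j$, and the middle edge repeats one of them. ∎

The constants $8$ and $2000$ in the theorem are not claimed to be optimal.
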